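\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dP}{\mathfrak{p}}
\newcommand{\dN}{\mathfrak{n}}
\newcommand{\dH}{\mathfrak{H}}
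\newcommand{\uk}{\underline{k}}
\newcommand{\un}{\underline{n}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\dlog}{\mathrm{dlog}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Triple product $p$-adic $L$-functions]{Triple product $p$-adic $L$-functions for Shimura curves via expansions at a CM point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barrera-Salazar and Molina attached a $p$-adic $L$-function to three ordinary families of automorphic forms on a Shimura curve over a totally real field. We give a short proof of their theorem.

Forms are replaced by their Taylor series at one CM point. The stabilizer of this point forces the logarithm of the Serre--Tate parameter to be a M\"obius function of the complex variable. Rankin--Cohen brackets can therefore be computed on these series, where they are easy to interpolate. Neither the Gauss--Manin connection nor overconvergence is used.
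\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Triple products and $p$-adic families}

Central values of triple product $L$-functions can be interpolated along $p$-adic families of modular forms. Over $\Q$ the unbalanced case is treated in \cite{HT}, \cite{DR} and \cite{Hsi}, following Hida's method for Rankin products. One differentiates the first family a $p$-adic number of times, multiplies by the second, takes the ordinary part and reads off the coefficient of the third. With $q$-expansions these steps are elementary; see \cite{Mar} for a streamlined account. The balanced case is treated in \cite{GS} and \cite{Hsi}, and the finite slope case in \cite{AI}.

Barrera-Salazar and Molina \cite{BM} consider Shimura curves over a totally real field, with weights unbalanced at one real place and balanced at the others. In general these curves have no cusps. Their proof expresses the trilinear product through the Gauss--Manin connection and extends the connection to formal vector bundles. It interpolates its powers using the unit root splitting and \cite{LZZ}, and returns to classical forms through nearly overconvergent forms and a classicality theorem. Molina \cite{Mol} extends this method to finite slope. We know of no other proof. The interpolation of differential operators has since been recast, in much greater generality, through formal group actions on Igusa varieties (\cite{How}, \cite{GPR}, \cite{GHH}).

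We show that the elementary method works on Shimura curves. There are three points.
\begin{itemize}
\item[(i)] At a CM point $z_0$, the functions $\log t$ and $(z-z_0)/(z-\bar z_0)$ are proportional, where $t$ is the Serre--Tate parameter. The reason is that both linearize the stabilizer of $z_0$.
\item[(ii)] The trilinear product is a Rankin--Cohen bracket, so it can be computed in the coordinate $\log t$. With $\theta=t\,d/dt$, it equals $\theta^nf_1\cdot f_2$ up to a derivative, which the ordinary projector kills.
\item[(iii)] A family whose classical specializations lie in a closed subspace lies in that subspace. So the ordinary projector converges on our family because it converges on classical forms.
\end{itemize}

Much is borrowed. The hybrid shape of the construction and the relations between $U$ and $V$ in \S\ref{ss:local} come from \cite{BM}, and the kernel at the balanced places is a coordinate form of the one in \cite{GS} and \cite{BM}. Serre--Tate expansions are compared with Taylor expansions, and read as measures, in \cite{Mor}, \cite{Bra} and \cite{CH}. Over $\Q$, the effect of unipotent matrices on $t$ is found in \cite{Bra}, \cite{CH} and \cite{How}. The use of complex multiplication to compare derivatives goes back to Shimura \cite{Shi} and Katz \cite{Ka78}; in (i) we apply it to the coordinate itself. Families are defined by their specializations, as in \cite{Wil} and \cite{Mar}.

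\subsection{Main result}\label{ss:main}

Let $F$ be a totally real field, $\Sigma_F$ its set of real embeddings, and $\tau_0\in\Sigma_F$. Let $p>2$ be unramified in $F$, fix $\iota_p:\bar\Q\hookrightarrow\C_p$, and assume that the prime $\dP_0$ determined by $\iota_p\tau_0$ satisfies $F_{\dP_0}=\Q_p$. Let $B/F$ be a quaternion algebra which is split above $p$ and whose only split real place is $\tau_0$.

Let $\mu_1,\mu_2,\mu_3$ be ordinary eigenfamilies for $B$ over affinoid domains $\Lambda_1,\Lambda_2,\Lambda_3$, with $\mu_3$ primitive (Definition \ref{d:family}). A classical point $x_i$ of $\mu_i$ has a weight $(\uk_i,\nu_i)$. It gives a cuspidal representation $\pi_i$ with central character $\chi_i|\cdot|^{\nu_i}$ and Jacquet--Langlands transfer $\Pi_i$. We write $f_3^\circ$ for the newform whose stabilization is $\mu_3(x_3)$. The \emph{interpolation set} $\cX$ consists of the classical triples $x=(x_1,x_2,x_3)$ with $\chi_3=\chi_1\chi_2$ and
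\begin{equation}\label{e:region}
\nu_3=\nu_1+\nu_2,\qquad k_{3,\tau_0}\geq k_{1,\tau_0}+k_{2,\tau_0},\qquad |k_{1,\tau}-k_{2,\tau}|\leq k_{3,\tau}\leq k_{1,\tau}+k_{2,\tau}\quad(\tau\neq\tau_0).
\end{equation}
The central value attached to $x\in\cX$ is
\[
L(x):=L\left(\tfrac{1-\nu_1-\nu_2-\nu_3}{2},\ \Pi_1\otimes\Pi_2\otimes\Pi_3\otimes\chi_3^{-1}\right).
\]
For $\dP\mid p$ let $q_\dP$ be its norm and let $\alpha_i,\beta_i$ be the roots of the Hecke polynomial of $\pi_i$ at $\dP$, normalized as in \S\ref{ss:forms}. Put $\underline m=(\uk_1+\uk_2+\uk_3)/2$. With the multi-index notation of \S\ref{s:notation}, let $Z=\chi_3(\varpi_\dP)^{-1}\varpi_\dP^{-\underline m-2}$ if $\dP\neq\dP_0$, and $Z=\chi_3(\varpi_{\dP})^{-1}p^{1-m_{\tau_0}}$ if $\dP=\dP_0$. Define
\begin{align*}
\cE_\dP(x)&=(1-\alpha_1\beta_2\beta_3Z)(1-\beta_1\alpha_2\beta_3Z)(1-\beta_1\beta_2\beta_3Z)\cdot
\begin{cases}1-\beta_1\beta_2\alpha_3Z,&\dP\neq\dP_0,\\ 1-\alpha_1\alpha_2\beta_3Z,&\dP=\dP_0,\end{cases}\\
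\cE_{\dP,1}(x_3)&=(1-\beta_3\alpha_3^{-1})(1-q_\dP^{-1}\beta_3\alpha_3^{-1}).
\end{align*}

\begin{thm}[{\cite[Theorem 1.2]{BM}}]\label{t:main}
There is an element $\mathcal L_p\in\Lambda_1\hot\Lambda_2\hot\mathrm{Frac}(\Lambda_3)$, with a denominator that vanishes nowhere on $\cX$, such that for every $x\in\cX$
\begin{equation}\label{e:main}
\mathcal L_p(x)=K\cdot\Big(\prod_{\dP\mid p}\frac{\cE_\dP(x)}{\cE_{\dP,1}(x_3)}\Big)\cdot\frac{L(x)^{1/2}}{\langle f_3^\circ,f_3^\circ\rangle}.
\end{equation}
The constant $K=K(x)$ is non-zero whenever $(\pi_1,\pi_2,\pi_3)$ admits test vectors.
\end{thm}

Theorem \ref{t:interpolation} is more precise. It gives such a function for every choice of vectors away from $p$, and expresses $K^2$ by Ichino's local integrals.

\subsection{About the hypotheses}

The statement displays the conventions under which the theorem is proved in \cite{BM}.
\begin{itemize}
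\item The condition $\chi_3=\chi_1\chi_2$ is imposed in \cite[\S3.4]{BM}. The twist by $\chi_3^{-1}$ enters there through the contragredient of $\Pi_3$, but is omitted from the final formulas. For $\chi_3=1$ those formulas are the ones above.
\item In \cite[\S\S10.3--10.4]{BM} the third family comes from a primitive one, and the specializations considered are stabilizations of forms unramified at $p$.
\item Test vectors (Definition \ref{d:test}) are chosen in \cite[\S3.4]{BM} and assumed in \cite[\S10.3]{BM}. If there are none, every trilinear period on $B$ is zero. We assume their existence only at the point considered, and prove that they can be chosen uniformly.
\end{itemize}

We use no result of \cite{BM}. The appendix checks from the definitions that the ordinary eigenfamilies of \cite{BM} are families in our sense, after the extension of scalars to $W(\bar{\mathbb F}_p)$ that is also made in \cite[\S8.2]{BM}. The families are the input of the theorem, and we do not revisit the construction of the eigenvariety in \cite[Theorem 1.1]{BM}.

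Besides the basic theory of automorphic forms on $B^\times$, we quote four results: the covariance of Rankin--Cohen brackets, Ichino's formula, Serre--Tate theory for Carayol's unitary curve, and Hida's control theorem for the Hecke algebra of $\GL_2/F$.

\part{Background}

\section{Basic notations}\label{s:notation}

We identify $\C$ with $\C_p$ by a field isomorphism extending $\iota_p$. The words \emph{unit}, \emph{bounded} and \emph{limit} refer to the $p$-adic absolute value. Each $\tau\in\Sigma_F$ extends to $F\otimes\Q_p\to\C$.

Let $S$ be the set of primes $\dP\mid p$ other than $\dP_0$. Write $\cO=\cO_F\otimes\Z_p=\Z_p\times\cO_S$ and $F_S=\cO_S[1/p]$. Let $\varpi_\dP\in\cO$ have component $p$ at $\dP$ and $1$ elsewhere. For $\un\in\Z[\Sigma_F]$ and $u\in F\otimes\Q_p$ put $u^{\un}=\prod_\tau\tau(u)^{n_\tau}$. For $u\in F_S$ the product is over $\tau\neq\tau_0$. An integer inside such an exponent stands for a constant vector, so that $\varpi_\dP^{\un+1}=q_\dP\varpi_\dP^{\un}$.

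Let $G=\mathrm{Res}_{F/\Q}B^\times$, with reduced norm $\det$. Let $B^1\subset B^+\subset B^\times$ be the groups of elements of norm one and of totally positive norm. Fix identifications $B_{\tau_0}=\mathrm M_2(\R)$ and $B\otimes\Q_p=\mathrm M_2(F\otimes\Q_p)$. The second gives $B\otimes_{F,\tau}\C=\mathrm M_2(\C)$ for $\tau\neq\tau_0$. Hence
\[
\mathbf G:=\prod_{\tau\neq\tau_0}\GL_2(\C)
\]
contains both $\GL_2(F_S)$ and $\prod_{\tau\neq\tau_0}B_\tau^\times$, compatibly with the maps from $B^\times$. Let $G^{(0)}\subset G(\A_f)$ be the subgroup of elements with trivial component at $\dP_0$. The level subgroups $K_1(\dN)$, for $\dN$ prime to $p\,\mathrm{disc}(B)$, and $K_0(p^l)$ have their usual meaning. Finally $j(\mat abcd,z)=cz+d$, and $(f|\eta)(z)=j(\eta,z)^{-k}f(\eta z)$ for $\eta\in\SL_2(\C)$ and $f$ of weight $k$ at $\tau_0$.

\section{Automorphic forms for $G$}

In this section we write the right-hand side of \eqref{e:main} as a coefficient of one explicit classical form.

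\subsection{Quaternionic automorphic forms}\label{ss:forms}

A \emph{weight} is a pair $\kappa=(\uk,\nu)$ with $k_\tau\geq0$, $k_0:=k_{\tau_0}\geq1$ and $k_\tau\equiv\nu\pmod 2$. Let $\cP_\kappa$ be the space of polynomials in $(X_\tau,Y_\tau)_{\tau\neq\tau_0}$ which are homogeneous of degree $k_\tau$ in each pair. The group $\mathbf G$ acts irreducibly on it by $gP=\det(g)^{(\nu-\uk)/2}P((X,Y)g)$, with highest weight vector $X^{\uk}$.

Let $\cA(\kappa)$ be the space of functions $f:\dH\times G(\A_f)\to\cP_\kappa^\vee$ which are holomorphic on the upper half plane $\dH$, right invariant under an open subgroup, cuspidal if $B=\mathrm M_2(\Q)$, and satisfy
\begin{equation}\label{e:aut}
f(\gamma z,\gamma g)=\tau_0(\det\gamma)^{-(\nu+k_0)/2}\,j(\gamma,z)^{k_0}\,\gamma f(z,g),\qquad\gamma\in B^+.
\end{equation}
Under right translation it is a sum of finite parts of cuspidal representations, each occurring once.

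Let $\cA^\flat(\kappa)$ be the subspace fixed by the upper triangular matrices in $\GL_2(\cO)$. For $\dP\mid p$ it carries the operators
\[
U_\dP=q_\dP^{-1}\sum_{y\in\cO_\dP/\dP}\mat{\varpi_\dP}{y}01,\qquad V_\dP=\mat{\varpi_\dP}001^{-1},\qquad U_\dP V_\dP=1.
\]
The normalized operator is $c_\dP U_\dP$, where $c_{\dP_0}=p^{(k_0+\nu)/2}$ and $c_\dP=\varpi_\dP^{(\uk+\nu)/2+1}$ for $\dP\in S$. The $U_\dP$ act locally finitely. Let $e$ be the projector onto the generalized eigenspaces on which every $c_\dP U_\dP$ has a unit eigenvalue. Its image is fixed by the Iwahori subgroup at $p$, because $U_\dP$ lowers the level at $\dP$ down to $\dP$.

Let $f^\circ\neq0$ be a $\GL_2(\cO)$-fixed vector of a cuspidal representation with central character $\chi|\cdot|^\nu$. At each $\dP\mid p$, the fact that $f^\circ$ is a Hecke eigenvector reads
\begin{equation}\label{e:hecke}
U_\dP f^\circ=(a+b)f^\circ-ab\,V_\dP f^\circ,\qquad ab=\chi(\varpi_\dP)q_\dP^{-\nu-1}.
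\end{equation}
Put $\alpha=c_\dP a$ and $\beta=c_\dP b$. Then $\alpha\beta$ equals $\chi(\varpi_\dP)p^{k_0-1}$ at $\dP_0$ and $\chi(\varpi_\dP)\varpi_\dP^{\uk+1}$ at $\dP\in S$. The form $f=\prod_{\dP\mid p}(1-b_\dP V_\dP)f^\circ$ satisfies $U_\dP f=a_\dP f$. We call it an \emph{ordinary stabilization} of $f^\circ$ if every $\alpha_\dP$ is a unit.

\subsection{Archimedean trilinear products}\label{ss:bracket}

Let $\kappa_1,\kappa_2,\kappa_3$ satisfy \eqref{e:region}. Put
\[
n_0=\tfrac12(k_{3,0}-k_{1,0}-k_{2,0}),\qquad n_\tau=\tfrac12(k_{1,\tau}+k_{2,\tau}-k_{3,\tau})\quad(\tau\neq\tau_0).
\]
There is a unique $\mathbf G$-map $\Delta:\cP_{\kappa_3}\to\cP_{\kappa_1}\otimes\cP_{\kappa_2}$ with
\[
\Delta(X^{\uk_3})=X_1^{\uk_1-\un}X_2^{\uk_2-\un}(X_1Y_2-X_2Y_1)^{\un},
\]
since the right-hand side is a highest weight vector of the correct weight. For $f_i\in\cA(\kappa_i)$ define
\begin{equation}\label{e:bracket}
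[f_1,f_2]=\sum_{i+j=n_0}(-1)^jw_j\,(\partial_z^if_1\otimes\partial_z^jf_2)\circ\Delta,\qquad
w_j=\frac{\binom{k_{1,0}+n_0-1}{j}\binom{k_{2,0}+n_0-1}{n_0-j}}{\binom{k_{3,0}-2}{n_0}}.
\end{equation}
Vandermonde's identity gives $\sum_jw_j=1$.

Up to a scalar, \eqref{e:bracket} is the Rankin--Cohen bracket. By \cite[Theorem 7.1]{Coh} (see also \cite{Zag}), it satisfies
\begin{equation}\label{e:cov}
[f_1|\eta,f_2|\eta]=[f_1,f_2]|\eta
\end{equation}
for arbitrary holomorphic functions $f_i$ and $\eta\in\SL_2(\R)$. This identity of differential operators is algebraic in $\eta$, so it holds for $\eta\in\SL_2(\C)$. In particular the bracket is a $G(\A_f)$-equivariant map $\cA(\kappa_1)\otimes\cA(\kappa_2)\to\cA(\kappa_3)$.

A choice of vectors away from $p$ is recorded by a finitely supported function $\xi$ on $G(\A_f^p)^2$. We put
\[
[f_1,f_2]_\xi=\sum_{g,g'}\xi(g,g')\,[gf_1,g'f_2].
\]
By equivariance, nothing would be gained by translating the third form as well.

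\subsection{Non-archimedean trilinear products}\label{ss:local}

Let $f_i\in\cA^\flat(\kappa_i)$ be an ordinary stabilization of a vector $f_i^\circ$ of $\pi_i$. Assume that $\chi_3=\chi_1\chi_2$ and that $f_3^\circ$ is a newform of level $K_1(\dN)$. Let $\Av$ denote the average over $K_1(\dN)\cap G(\A_f^p)$.

Since $k_{3,0}\geq2$, no $\beta_{3,\dP}$ is a unit. So for $h\in\cA^\flat(\kappa_3)$ the $\pi_3$-component of $\Av(eh)$ is a multiple of $f_3$, which we write as $\lambda(h)f_3$. The form to be interpolated is
\begin{equation}\label{e:h}
h_\xi=\prod_{\dP\in S}\Big(1-\frac{U_\dP}{q_\dP a_{1,\dP}a_{2,\dP}}\Big)\,[f_1^{[p]},f_2]_\xi,\qquad\text{where }f^{[p]}=(1-V_{\dP_0}U_{\dP_0})f.
\end{equation}

\begin{prop}\label{p:euler}
The factors $\cE_{\dP,1}$ are non-zero, and
\[
\lambda(h_\xi)=\Big(\prod_{\dP\mid p}\frac{\cE_\dP}{\cE_{\dP,1}}\Big)\cdot\frac{\langle[f_1^\circ,f_2^\circ]_\xi,f_3^\circ\rangle}{\langle f_3^\circ,f_3^\circ\rangle}.
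\]
\end{prop}

\begin{proof}
We omit the index $\dP$. We have $b_3/a_3\neq1$ because $\beta_3$ is not a unit, and $b_3/a_3\neq q$ because $\pi_{3,\dP}$ is an irreducible principal series. This is the first claim. From $\lambda U=a_3\lambda$ and $UV=1$ we get $\lambda V=a_3^{-1}\lambda$. Hence $\lambda(f_3^\circ)=\prod_\dP(1-b_3/a_3)^{-1}$, and
\begin{equation}\label{e:sph}
\lambda([f_1^\circ,f_2^\circ]_\xi)=\prod_{\dP\mid p}(1-b_3/a_3)^{-1}\cdot\frac{\langle[f_1^\circ,f_2^\circ]_\xi,f_3^\circ\rangle}{\langle f_3^\circ,f_3^\circ\rangle}.
\end{equation}

Now fix $\dP$. Put $T=a_3^{-1}$ and $\ell(v\otimes v')=\lambda([v,v']_\xi)$. Equivariance gives $U[Vv,v']_\xi=[v,Uv']_\xi$, and similarly with the two variables exchanged. Thus
\[
\ell(Vv\otimes v')=T\ell(v\otimes Uv'),\qquad\ell(v\otimes Vv')=T\ell(Uv\otimes v').
\]
For $i=1,2$ let $v_i^\circ\in\cA^\flat(\kappa_i)$ be a non-zero vector of $\pi_i$ that is spherical at $\dP$. Let $W_i$ be the $U$-stable plane with basis $v_i^\circ,Vv_i^\circ$, and let $\epsilon_i$ be the first coordinate on $W_i$. The form
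\[
\ell((1-VU)v\otimes v')=\ell(v\otimes v')-T\ell(Uv\otimes Uv')
\]
vanishes if $v=Vv_1^\circ$ or $v'=Vv_2^\circ$. So on $W_1\otimes W_2$ it equals $c\,\epsilon$, where $\epsilon=\epsilon_1\otimes\epsilon_2$ and $c\in\C$.

With $N=U\otimes U$, this says $\ell\circ(1-TN)=c\,\epsilon$. Therefore $\det(1-TN)\,\ell=c\,\epsilon\circ\mathrm{adj}(1-TN)$. By \eqref{e:hecke}, $\epsilon_i(U^nv_i^\circ)=\sum_{r+s=n}a_i^rb_i^s$. Treating $T$ as a variable, Cauchy's identity gives
\[
\epsilon\big(\mathrm{adj}(1-TN)(v_1^\circ\otimes v_2^\circ)\big)=\det(1-TN)\sum_{n\geq0}\epsilon_1(U^nv_1^\circ)\,\epsilon_2(U^nv_2^\circ)\,T^n=1-a_1b_1a_2b_2T^2.
\]
We also have $a_3b_3=qa_1b_1a_2b_2$. For $v_i=(1-b_iV)v_i^\circ$ we obtain three expressions for $c$:
\[
\ell((1-VU)v_1\otimes v_2)=\Big(1-\frac{a_1a_2}{a_3}\Big)\ell(v_1\otimes v_2)
=\frac{(1-\frac{a_1a_2}{a_3})(1-\frac{a_1b_2}{a_3})(1-\frac{b_1a_2}{a_3})(1-\frac{b_1b_2}{a_3})}{1-\frac{b_3}{qa_3}}\,\ell(v_1^\circ\otimes v_2^\circ).
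\]

Apply this one prime at a time. At $\dP_0$ use the outer terms. At $\dP\in S$ use the last two terms and cancel $1-a_1a_2/a_3$, which is non-zero because $a_3/(a_1a_2)$ is $\varpi_\dP^{\un+1}$ times a unit. At such a prime the operator in \eqref{e:h} contributes the further factor $1-a_3/(qa_1a_2)=1-b_1b_2/b_3$.

Finally the normalizations of \S\ref{ss:forms} give $a_1b_2/a_3=\alpha_1\beta_2\beta_3Z$ and $b_1b_2/b_3=\beta_1\beta_2\alpha_3Z$, and likewise for the other ratios. With \eqref{e:sph}, this proves the formula.
\end{proof}

\subsection{Ichino's formula}\label{ss:ichino}

Let $\mathbf c\in\SL_2(\C)$ be the Cayley matrix, so that $\mathbf cw=i(1+w)/(1-w)$. A form $f\in\cA(\kappa)$ defines a cusp form on $G(\A)$, trivial on the identity component of the real centre, by
\[
\phi_f(g_0,g',g)=|\det g|^{-\nu/2}\,(f|g_0\mathbf c)(0,g)(g'X^{\uk}),\qquad g_0\in\SL_2(\R),\quad g'\in\prod_{\tau\neq\tau_0}B_\tau^1,\quad g\in G(\A_f).
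\]
If $f$ belongs to $\pi_i$, then $\phi_f$ lies in the unitary twist $\pi_i^u$. The Petersson product $\langle f,f'\rangle$ is the $L^2$-product of $\phi_f$ and $\phi_{f'}$.

Let $\pi=\pi_1^u\otimes\pi_2^u\otimes\overline{\pi_3^u}$ and let $\Pi$ be its transfer, so that $L(\frac12,\Pi)=L(x)$. For $\phi\in\pi$ let $I(\phi)$ be the integral of $\phi(g,g,g)$ over $\A_F^\times B^\times\backslash G(\A)$. With Tamagawa measures and completed $L$-functions, Ichino's formula \cite[Theorem 1.1]{Ich} states that
\begin{equation}\label{e:ichino}
I(\phi)\overline{I(\phi')}=J(\phi,\phi')\,L(x),\qquad J=\frac{\zeta_F(2)^2}{8L(1,\Pi,\mathrm{Ad})}\prod_vJ_v,
\end{equation}
where
\[
J_v(\phi_v,\phi_v')=\frac{L(1,\Pi_v,\mathrm{Ad})}{\zeta_{F_v}(2)^2L(\frac12,\Pi_v)}\int_{F_v^\times\backslash B_v^\times}\langle g\phi_v,\phi_v'\rangle\,dg.
\]
At an unramified place, the value of $J_v$ on a spherical vector of length one is the volume of the maximal compact subgroup \cite[Lemma 2.2]{Ich}.

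\begin{defi}\label{d:test}
A vector $\phi$ is a \emph{test vector} if $\prod_{v\nmid p\infty}J_v$ does not vanish at $(\phi,\phi)$. The triple $(\pi_1,\pi_2,\pi_3)$ \emph{admits test vectors} if $\prod_{v\nmid p\infty}J_v$ is not identically zero.
\end{defi}

By \eqref{e:cov}, we may compute $\phi_{[f_1,f_2]}$ by applying \eqref{e:bracket} to the functions $f_i|g_0\mathbf c$ at $w=0$. Differentiation in $w$ is the action of the raising operator $R=\mathbf c\mat0100\mathbf c^{-1}$. Hence
\[
\langle[f_1^\circ,f_2^\circ]_\xi,f_3^\circ\rangle=I(\phi_\xi)
\]
for a vector $\phi_\xi\in\pi$ which is spherical at $p$ and depends on $\xi$ only away from $p\infty$. Its component at $\tau\in\Sigma_F$ is $u_\tau\otimes\bar v_{3,\tau}$, where $v_{i,\tau}$ is the component of $\phi_{f_i^\circ}$ and
\[
u_{\tau_0}=\sum_{i+j=n_0}(-1)^jw_j\,R^iv_{1,\tau_0}\otimes R^jv_{2,\tau_0},\qquad\bigotimes_{\tau\neq\tau_0}u_\tau=\Delta(X^{\uk_3}).
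\]
For $\phi\in\pi$ put $\phi^\dagger=\bar\phi\cdot(\chi_1\otimes\chi_2\otimes\chi_3^{-1})\circ\det$. This lies in $\pi$, because $\overline{\pi_i^u}\otimes\chi_i=\pi_i^u$.

\begin{prop}\label{p:ichino}
We have $\langle[f_1^\circ,f_2^\circ]_\xi,f_3^\circ\rangle=K_\xi\,L(x)^{1/2}$, where $K_\xi^2=J(\phi_\xi,\phi_\xi^\dagger)$.

Suppose that $L(x)\neq0$. Then $K_\xi\neq0$ if and only if $\phi_\xi$ is a test vector. If the triple admits test vectors, this holds for the characteristic function $\xi$ of some element of $G(\A_f^p)^2$.
\end{prop}

\begin{proof}
Since $\chi_3=\chi_1\chi_2$, we have $\overline{I(\phi^\dagger)}=I(\phi)$. So the first claim is \eqref{e:ichino}.

The vector $u_\tau$ generates a copy of the representation of $B_\tau^1$ generated by $v_{3,\tau}$, and corresponds to $v_{3,\tau}$ in it. Indeed, for $\tau=\tau_0$ it is a lowest weight vector of weight $k_{3,0}\geq2$, and for $\tau\neq\tau_0$ it is a highest weight vector. By Schur orthogonality, the integral in $J_\tau$ at $u_\tau\otimes\bar v_{3,\tau}$ equals $\|u_\tau\|^2\|v_{3,\tau}\|^2$ divided by the formal degree. Thus the factors of $J(\phi_\xi,\phi_{\xi'})$ at $p$ and at infinity are non-zero. The second claim now follows from $|I(\phi_\xi)|^2=J(\phi_\xi,\phi_\xi)L(x)$.

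The form $\prod_{v\nmid p\infty}J_v$ is invariant in each variable under the diagonal subgroup $G(\A_f^p)$, and $\pi$ is irreducible. If this form is non-zero, then $J(\phi_\xi,\phi_{\xi'})\neq0$ for the characteristic functions $\xi,\xi'$ of two elements. By \eqref{e:ichino}, $I(\phi_\xi)\neq0$.
\end{proof}

\part{$p$-adic families}

\section{Expansions at a CM point}

In this section we construct a substitute for $q$-expansions. Proposition \ref{p:ST} is the only geometric step of the proof.

\subsection{Taylor expansions}

For a CM quadratic extension $M\subset B$ of $F$, let $z_0\in\dH$ be the fixed point of $M^\times$, and put $\sigma(\gamma)=j(\gamma,z_0)$. We choose $M$ so that
\begin{equation}\label{e:M}
\gamma_{\dP_0}=\mat{\bar\sigma(\gamma)}00{\sigma(\gamma)}\qquad\text{for all }\gamma\in M^\times.
\end{equation}
To do so, start with any $M$ split at $\dP_0$. Then \eqref{e:M} holds up to conjugation in $\GL_2(\Q_p)$. As $B^+$ is dense in this group, it suffices to conjugate $M$ by an element of $B^+$ and the splitting at $\dP_0$ by an element of the Iwahori subgroup. The latter change does not affect any object in Theorem \ref{t:main}.

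Let $\eta\in\SL_2(\C)$ satisfy $\eta0=z_0$ and $\eta\infty=\bar z_0$. Then $\eta^{-1}\gamma_{\tau_0}\eta$ is also the matrix \eqref{e:M}. In the coordinate $s=\eta^{-1}z$, the group $M^\times$ thus acts by $s\mapsto\rho(\gamma)s$, where $\rho=\bar\sigma/\sigma$. Let $C\in\prod_{\tau\neq\tau_0}\SL_2(\C)$ commute with $M$. For $f\in\cA(\kappa)$, $P\in\cP_\kappa$ and $g\in G^{(0)}$ define
\[
E(f,P)(g)=(f|\eta)(\log t,g)(Cg_SP)\in\C[[t-1]],\qquad E(f)=E(f,X^{\uk}).
\]
Right translation by $g\in G^{(0)}$ satisfies
\begin{equation}\label{e:transl}
gE(f,P)=E(gf,g_SP).
\end{equation}

\subsection{Serre--Tate coordinates}\label{ss:ST}

We use the following standard description of the unitary Shimura curve (\cite[\S\S2, 4, 5]{Car}; see also \cite[\S5]{Kot}, which includes $F=\Q$). Let $F'$ be an imaginary quadratic field in which $p$ splits. Over $\dH$ there is a family of polarized abelian varieties $A_z$ with $H_1(A_z,\Q)=B\otimes_\Q F'$, on which an order of $B\otimes_\Q F'$ that is maximal at $p$ acts from the right.
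\begin{itemize}
\item[(a)] Left multiplication by $\gamma\in B^+$ is a quasi-isogeny $A_z\to A_{\gamma z}$, which preserves the polarization if $\gamma\in B^1$. At neat level, the neutral component of the moduli curve of these objects is the quotient of $\dH$ by the corresponding congruence subgroup of $B^1$.
\item[(b)] We have $A[p^\infty]=\cG^2\times(\cG^D)^2$, where $\cG=\cG_0\times\cG_S$ has Tate module $\Z_p^2\times\cO_S^2$. At level prime to $\dP_0$ the curve has a smooth integral model. On it $\cG_S$ is \'etale, $\cG_0$ has height $2$ and dimension $1$, and deforming $A$ with its structures is equivalent to deforming $\cG_0$.
\item[(c)] Over $\dH$ the bundle $\omega=\omega_{\cG^D}$ decomposes $B^+$-equivariantly as $\bigoplus_\tau\omega_\tau$. Here $\omega_{\tau_0}$ is the line spanned by $\binom z1$ in $\C^2$, and $\omega_\tau=\C^2$ for $\tau\neq\tau_0$.
\end{itemize}
Thus for $f\in\cA^\flat(\kappa)$, the expression $f(z,1)\binom z1^{\otimes k_0}$ is an algebraic section of $\omega_{\tau_0}^{k_0}\otimes\bigotimes_{\tau\neq\tau_0}(\mathrm{Sym}^{k_\tau}\omega_\tau)^\vee$ on a curve of some level $K_0(p^l)$ at $p$. The group $B^1(\A_f)$ acts on sections by changing the level structure.

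\begin{prop}\label{p:ST}
One can choose $\eta$ and $C$ so that, for all $\kappa$, $f\in\cA^\flat(\kappa)$, $P$ and $g$, the series $E(f,P)(g)$ has bounded coefficients and
\begin{equation}\label{e:trace}
E(V_{\dP_0}U_{\dP_0}f,P)(g)(t)=\frac1p\sum_{\zeta^p=1}E(f,P)(g)(\zeta t).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{e:transl} we may take $g=1$.

\emph{Step 1: the universal deformation.} The CM variety $A_{z_0}$ has good reduction over the ring of integers $\mathfrak o$ of a finite extension of $W(\bar{\mathbb F}_p)[1/p,\mu_p]$. By \eqref{e:M} the diagonal idempotents act on its group $\cG_0$, which is therefore $\mu_{p^\infty}\times\Q_p/\Z_p$.

By Serre--Tate theory \cite{Ka81}, the reduction of $A_{z_0}$ has a universal deformation $\mathbf A_t$ over $\mathfrak o[[t-1]]$, with $\mathbf A_1=A_{z_0}$. Its group $\cG_0$ is the Kummer extension $\mathcal K_t$ of $\Q_p/\Z_p$ by $\mu_{p^\infty}$, defined by the $p$-power roots of $t$. Extending scalars identifies $\C[[t-1]]$ with the completed local ring $\C[[s]]$ of $\dH$ at $z_0$.

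The map $\dlog$ identifies $\omega$ with $T_p(\cG^{\text{\'et}})\otimes_{\Z_p}\mathfrak o[[t-1]]$, functorially. At $z_0$ the field $M$ acts on $\omega_{\tau_0}$ by $\sigma$. So by \eqref{e:M}, in the standard basis $e_1,e_2$ of $T_p\cG_0$, the vector $e_2$ spans the \'etale part and $e_1$ spans the connected part. We use $e_2$ to identify the \'etale quotient with $\Q_p/\Z_p$. The images of $e_2$ and of the standard basis of $\cO_S^2$ form the \emph{$\dlog$ frame} of $\omega$.

\emph{Step 2: linearization.} Let $\Gamma$ be the group of $\gamma\in M\cap B^1$ with $\gamma_p\in\GL_2(\cO)$. Its elements are prime-to-$p$ quasi-isogenies of $A_{z_0}$, so they act on the deformations of $A_{z_0}$ and on $\omega$. Over $\C$ this is the action of (a) and (c).

Consider the following invertible power series in $s$:
\[
\frac{\log t}{s},\qquad\frac{\dlog(e_2)}{\eta\binom s1},\qquad C_\tau(s)=\text{the matrix of the $\dlog$ frame of }\omega_\tau=\C^2\quad(\tau\neq\tau_0).
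\]
An element $\gamma\in\Gamma$ acts on $t$ by a group automorphism of $\widehat{\mathbb G}_m$. It therefore multiplies $\log t$ by a scalar, and the tangent action shows that this scalar is $\rho(\gamma)$. It multiplies both frames $\dlog(e_2)$ and $\eta\binom s1$ by $\sigma(\gamma)$. Hence the first two series are invariant under $s\mapsto\rho(\gamma)s$. In the same way, $C_\tau(\rho(\gamma)s)=\gamma_\tau C_\tau(s)\gamma_\tau^{-1}$.

By weak approximation, $\Gamma$ is dense in the product of circles $\prod_\tau M_\tau^1$. So for $n\geq1$ the character $\rho^n$ of $\Gamma$ is non-trivial, and it does not occur in the conjugation action on $\mathrm M_2(\C)$ at any $\tau\neq\tau_0$. Comparing coefficients of $s^n$, we see that all the series are constant and that $C_\tau$ commutes with $M$.

Multiply $\eta$ on the right by a diagonal matrix so that $s=\log t$. Choose scalars $\Omega_\tau\in\C^\times$ such that $\dlog(e_2)=\Omega_{\tau_0}^{-1}\eta\binom s1$ and such that every component of $C=(\Omega_\tau^{-1}C_\tau)_{\tau\neq\tau_0}$ has determinant $1$. The value of $f$ at $\mathbf A_t$ in the $\dlog$ frame is then
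\begin{equation}\label{e:value}
f(\mathbf A_t)(P)=\Omega^{\uk}\,E(f,P)(1),\qquad\Omega^{\uk}=\prod_\tau\Omega_\tau^{k_\tau}.
\end{equation}
The level structure of $\mathbf A_t$ is $\mu_{p^l}$ at $\dP_0$ and is constant elsewhere, so it is defined over $\mathfrak o[[t-1]]$. Hence \eqref{e:value} lies in $\mathfrak o[[t-1]]\otimes_{\mathfrak o}\C$ and has bounded coefficients.

\emph{Step 3: the trace.} At $\dP_0$ we have $VU=p^{-1}\sum_{y=0}^{p-1}\mat1{y/p}01$. The value of $\mat1{y/p}01f$ at $\mathbf A_t$ is the value of $f$ at the quasi-isogenous variety for which $T_p\cG_0$ has basis $e_1,\ e_2+ye_1/p$.

Over $\C[[t-1]]$ we have $e_1=(\zeta_{p^n})_n$ and $e_2=(t^{1/p^n})_n$. Thus $e_2+ye_1/p$ is a system of roots of $\zeta t$, where $\zeta=\zeta_p^y$. Precisely, the equalities $\mathcal K_{\zeta t}/\mu_p=\mathcal K_{t^p}=\mathcal K_t/\mu_p$ give a quasi-isogeny $\mathcal K_{\zeta t}\to\mathcal K_t$ which maps $T_p\mathcal K_{\zeta t}$ onto that lattice. It is the identity on $\mu_{p^\infty}$, on the \'etale quotient and on the closed fibre.

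By the Serre--Tate theorem it comes from a quasi-isogeny $\mathbf A_{\zeta t}\to\mathbf A_t$ lifting the identity. This preserves the polarization, the level structure away from $\dP_0$ and the $\dlog$ frame. So the value in question is $f(\mathbf A_{\zeta t})$, and \eqref{e:trace} follows from \eqref{e:value}.
\end{proof}

We fix such $\eta$ and $C$ from now on.

\subsection{Action of $U_p$}

For a complete subfield $\LL\subset\C_p$, let $\cB_\LL$ be the Banach algebra of all functions $G^{(0)}\to\LL[[t-1]]$ with uniformly bounded coefficients. The group $G^{(0)}$ acts on it isometrically by right translation.

A bounded series is the transform $\int_{\Z_p}t^u\,dm(u)$ of a unique bounded measure $m$. Multiplying $m$ by a continuous function $\varphi$ on $\Z_p$ gives an operator $\varphi(\theta)$ on $\cB_\LL$, of norm at most $\|\varphi\|$. The function $\varphi(u)=u$ gives $\theta=t\,d/dt=d/ds$. The right-hand side of \eqref{e:trace} is $\mathbf 1_{p\Z_p}(\theta)E(f,P)(g)$.

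Fix $\gamma\in M^\times$ with $\sigma(\gamma)\in\Z_p^\times$ and $\rho:=\rho(\gamma)\in p\Z_p^\times$, and let $\gamma^{(0)}$ be its image in $G^{(0)}$. Define operators on $\cB_\LL$ by
\[
(\Psi_{\dP_0}\phi)(\gamma^{(0)}g)(t^\rho)=\big(\mathbf 1_{p\Z_p}(\theta)\phi\big)(g)(t),\qquad\Psi_\dP=\sum_{y\in\cO_\dP/\dP}\mat{\varpi_\dP}y01\quad(\dP\in S),
\]
using fixed representatives $y$. On measures, $\Psi_{\dP_0}$ restricts to $p\Z_p$ and pushes forward by $u\mapsto u/\rho$. These operators commute and have norm at most $1$. Their product $\Psi$ satisfies $\Psi\theta=\rho\,\theta\Psi$.

\begin{lemma}\label{l:U}
The map $E$ is injective on $\cA(\kappa)$. If $f\in\cA^\flat(\kappa)$ and $E(f)\in\cB_\C$, then:
\begin{itemize}
\item[(i)] $E(f,P)\in\cB_\C$ for every $P$, and $\mathbf 1_{\Z_p^\times}(\theta)E(f,P)=E(f^{[p]},P)$;
\item[(ii)] $\Psi_\dP E(f)=E(c_\dP U_\dP f)$ for $\dP\in S$, and the same holds at $\dP_0$ up to a unit depending only on $\kappa$;
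\item[(iii)] $\lim_n\Psi^{n!}(E(f)+\theta\phi)=E(ef)$ for every $\phi\in\cB_\C$.
\end{itemize}
\end{lemma}

\begin{proof}
The stabilizer of $f$ in $\GL_2(F_S)$ is open, hence Zariski dense in $\mathbf G$. By \eqref{e:transl}, every $E(f,P)$ is therefore a linear combination of translates of $E(f)$. Together with \eqref{e:trace} this proves (i). It also shows that $E(f)=0$ forces $f$ to vanish on $\dH\times G^{(0)}$. Then $f=0$, as $B^+G^{(0)}$ is dense in $G(\A_f)$.

For $\dP\in S$, (ii) follows from \eqref{e:transl}. At $\dP_0$, we have $V_{\dP_0}=\gamma_{\dP_0}^{-1}$ on $\cA^\flat(\kappa)$. Since $\gamma$ commutes with $C$, \eqref{e:aut} gives
\[
E(V_{\dP_0}f)(g)(t)=\bar\sigma(\gamma)^{(\nu+k_0)/2}\sigma(\gamma)^{(\nu-k_0)/2}\,E(f)(\gamma^{(0)}g)(t^\rho).
\]
The scalar is $c_{\dP_0}$ times a unit. Apply this identity to $U_{\dP_0}f$ and use \eqref{e:trace}.

For (iii), note first that $\Psi^n\theta\phi=\rho^n\theta\Psi^n\phi$ tends to $0$. By (ii), $E(f)$ lies in a finite-dimensional space of expansions that is stable under all $\Psi_\dP$. Their eigenvalues on it are integral. By the Jordan decomposition, $\Psi^{n!}$ converges there to the projector onto the part where all eigenvalues are units. By (ii) and injectivity, this projector is $e$.
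\end{proof}

\section{$p$-adic families for $G$}

Fix a complete discretely valued field $\LL\subset\C_p$ containing all $\tau(F)$, and write $\cB=\cB_\LL$. A \emph{point} of an affinoid $\LL$-algebra is an $\LL$-algebra map $x$ onto a finite extension $\LL(x)\subset\C_p$ of $\LL$.

\subsection{Definitions}

\begin{defi}\label{d:family}
Let $\Lambda$ be an affinoid $\LL$-algebra with a continuous character $(\mathbf r,\boldsymbol\nu):\cO^\times\times\Z_p^\times\to\Lambda^\times$. An \emph{ordinary eigenfamily} of tame level $\dN$ is an element $\mu\in\cB\hot\Lambda$, together with a countable set of points of $\Lambda$ called \emph{classical}, with the following properties.
\begin{itemize}
\item[(F1)] A classical point $x$ has a weight $\kappa=(\uk,\nu)$, in the sense that $\mathbf r(u)$ and $\boldsymbol\nu(u)$ specialize to $u^{(\nu-\uk)/2}$ and $u^\nu$. Moreover $\mu(x)=E(f_x)$, where $f_x$ is an ordinary stabilization of an eigenform $f_x^\circ\in\cA(\kappa)$ of level $K_1(\dN)$.
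\item[(F2)] The eigenvalues on $f_x$ of each spherical Hecke operator away from $p\dN\,\mathrm{disc}(B)$ are interpolated by an element of $\Lambda$. For $\dP\mid p$, the numbers $\alpha_\dP^{-1}$ are interpolated by a power-bounded element of $\Lambda$.
\end{itemize}
The family is \emph{primitive} if every $f_x^\circ$ is a newform of level $\dN$.
\end{defi}

Two facts about affinoid algebras will replace the geometry of families.

\begin{lemma}\label{l:affinoid}
Let $A$ be an affinoid $\LL$-algebra and $\mathcal Y$ a countable set of points of $A$.
\begin{itemize}
\item[(i)] Suppose that only $0\in A$ vanishes on $\mathcal Y$. Let $\mathcal V\subset\cB$ be a closed subspace and $\phi\in\cB\hot A$. If $\phi(y)\in\mathcal V\otimes\LL(y)$ for all $y\in\mathcal Y$, then $\phi\in\mathcal V\hot A$.
\item[(ii)] If a subset of $A$ has no common zero in $\mathcal Y$, then some $\LL$-linear combination of its elements vanishes nowhere on $\mathcal Y$.
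\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $\LL$ is discretely valued, $\mathcal V$ has a closed complement isomorphic to a space $c_0(I)$ \cite[\S1]{Ser}. The coordinates of $\phi$ along this complement are elements of $A$ that vanish on $\mathcal Y$.

(ii) Finitely many elements $d_1,\dots,d_r$ of the subset generate the same ideal as the whole subset. For each $y$, the polynomial $\sum_id_i(y)c^i$ in $c$ is non-zero. As $\LL$ is uncountable, some $c\in\LL$ is a root of none of these polynomials.
\end{proof}

\subsection{Hecke operators}

We state Hida's control theorem \cite[Theorems 2.3 and 2.4]{Hid} after base change to our weight space. A weight $\kappa$ corresponds to the Hilbert weight which is $k_0$ at $\tau_0$ and $k_\tau+2$ at the other places.

\begin{thm}[Hida]\label{t:hida}
Let $\mathfrak N$ be an ideal prime to $p$. There is a finite commutative algebra $\mathbf h$ over $\Z_p[[\cO^\times\times\Z_p^\times]]$, receiving the spherical Hecke algebra away from $p\mathfrak N$, with the following property. For every weight $\kappa$ with $k_0\geq2$, the fibre $\mathbf h\otimes_\kappa\C_p$ is the full Hecke algebra of the space of nearly ordinary Hilbert cusp forms of weight $\kappa$ and level $K_1(\mathfrak N)\cap K_0(p)$, compatibly with the spherical operators.
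\end{thm}

\begin{lemma}\label{l:proj}
Let $\mu$ be a primitive family over $\Lambda$. Suppose that all classical points have $k_0\geq2$ and that only $0\in\Lambda$ vanishes at all of them. Given a classical point $x$, there are $\mathbf t\in\Lambda[G(\A_f^p)]$ and $d\in\Lambda$, with $d(x)\neq0$, such that
\[
\mathbf t(y)\,\Av(eh)=d(y)\,\lambda(h)\,f_y
\]
for every classical point $y$ and every $h\in\cA^\flat(\kappa_y)$. Here $\lambda$ is defined with respect to $f_y$, as in \S\ref{ss:local}.
\end{lemma}

\begin{proof}
Take $\mathfrak N=\dN\,\mathrm{disc}(B)$. Let $\T'$ be the base change of $\mathbf h$ to $\Lambda$, and let $\T\subset\T'$ be the $\Lambda$-subalgebra generated by the spherical operators. By Jacquet--Langlands, $\T$ acts on the forms $\Av(eh)$ at each classical point. The eigenvalues in (F2) define a map $\psi:\T\to\Lambda$, because relations in $\Lambda$ can be tested at classical points. With $\mathfrak J=\ker\psi$ we have $\T=\Lambda\oplus\mathfrak J$.

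Let $\mathfrak m=\ker x$ and $\mathfrak M=\psi^{-1}(\mathfrak m)$. The transfer of $f_x^\circ$ has conductor $\mathfrak N$ and a unique ordinary stabilization. By strong multiplicity one, the generalized eigenspace for its spherical eigenvalues in the space of Theorem \ref{t:hida} is a line. Hence $\T'_{\mathfrak M}/\mathfrak m\T'_{\mathfrak M}=\Lambda/\mathfrak m$.

Nakayama's lemma gives $\T_{\mathfrak M}=\T'_{\mathfrak M}$. So $(\mathfrak J/\mathfrak m\mathfrak J)_{\mathfrak M}=0$, and by Nakayama again $\mathfrak J_{\mathfrak M}=0$. Choose $\mathbf t\in\T\smallsetminus\mathfrak M$ with $\mathbf t\mathfrak J=0$, and put $d=\psi(\mathbf t)$. At any classical point $y$, the operator $\mathbf t$ acts on $f_y$ by $d(y)$. It kills every other cuspidal representation, since $\mathfrak J$ does not. Choosing coset representatives, we view $\mathbf t$ in $\Lambda[G(\A_f^p)]$.
\end{proof}

\part{$p$-adic $L$-functions}

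\section{Triple product $p$-adic $L$-functions}

We return to the families $\mu_1,\mu_2,\mu_3$ of \S\ref{ss:main}, and we may assume $\cX\neq\emptyset$. Let $\mathcal R$ be the quotient of $\Lambda_1\hot\Lambda_2\hot\Lambda_3$ by the ideal of functions vanishing on $\cX$. By Lemma \ref{l:affinoid}(i) with $\mathcal V=0$, identities in $\cB\hot\mathcal R$ can be checked at the points of $\cX$.

Let $\xi$ be a finitely supported function $G(\A_f^p)^2\to\mathcal R$. For $x\in\cX$ we write $f_i=f_{x_i}$, and we write $h_\xi(x)$ for the form \eqref{e:h}.

\subsection{$p$-adic families of trilinear products}

For $i=1,2$, the element $\mu_i\in\cB\hot\mathcal R$ is fixed by $\mat1{\cO_S}01$. By Lemma \ref{l:U}(ii) it satisfies $\alpha_{i,\dP}^{-1}\Psi_\dP\mu_i=\mu_i$ for $\dP\in S$. Hence the formula
\begin{equation}\label{e:measure}
\tilde\mu_i(y+\varpi\cO_S)=\alpha_i(\varpi)^{-1}\mat\varpi y01\mu_i,\qquad\varpi=\prod_{\dP\in S}\varpi_\dP^{l_\dP},\quad\alpha_i(\varpi)=\prod_{\dP\in S}\alpha_{i,\dP}^{l_\dP},
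\end{equation}
in which the $l_\dP\geq0$ are ordinary exponents, defines a bounded measure on $\cO_S$ with values in $\cB\hot\mathcal R$.

Let $\mathbf n_S$ be the character $\mathbf r_3\mathbf r_1^{-1}\mathbf r_2^{-1}$ of $\cO_S^\times$, extended by zero to $\cO_S$. Let $\mathbf n_0$ be the character $\mathbf r_1\mathbf r_2\mathbf r_3^{-1}$ of $\Z_p^\times$, extended by zero to $\Z_p$. At $x\in\cX$ they specialize on units to $u^{\un}$ and $u^{n_0}$. Since $\mathbf n_0\in C(\Z_p,\LL)\hot\mathcal R$, the operator $\mathbf n_0(\theta)$ acts on $\cB\hot\mathcal R$. We define
\[
\phi*\phi'=\sum_{g,g'}\xi(g,g')\,\big(\mathbf n_0(\theta)g\phi\big)\cdot g'\phi',\qquad
H_\xi=\iint_{\cO_S\times\cO_S}\mathbf n_S(y_1-y_2)\;d\tilde\mu_1(y_1)*d\tilde\mu_2(y_2)\in\cB\hot\mathcal R.
\]

\begin{prop}\label{p:spec}
For every $x\in\cX$ we have $H_\xi(x)\in E(h_\xi(x))+\theta\cB_\C$.
\end{prop}

\begin{proof}
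Specialize everything at $x$. We first compute the moments of $\tilde\mu_i$. By \eqref{e:transl} and the equations $U_\dP f_i=a_{i,\dP}f_i$,
\[
E(f_i,P)=\alpha_i(p^l)^{-1}\sum_{y\in\cO_S/p^l}\mat{p^l}y01E\big(f_i,P(X,p^lY-yX)\big).
\]
We have $P(X,p^lY-yX)=P(1,-y)X^{\uk_i}+O(p^l)$ uniformly in $y$. By Lemma \ref{l:U}(i) we may let $l\to\infty$, and we get
\begin{equation}\label{e:moments}
E(f_i,P)=\int_{\cO_S}P(1,-y)\,d\tilde\mu_i(y).
\end{equation}

For a continuous function $\varphi$ on $\cO_S$ put $H(\varphi)=\iint\varphi(y_1-y_2)\,d\tilde\mu_1*d\tilde\mu_2$. Write $\Delta(X^{\uk_3})=\sum_rP_r\otimes P_r'$. The value of this polynomial at $((1,-y_1),(1,-y_2))$ is $(y_1-y_2)^{\un}$. So \eqref{e:moments} and Lemma \ref{l:U}(i) give
\[
H(y^{\un})=\sum_{g,g',r}\xi(g,g')\,\theta^{n_0}E(gf_1^{[p]},P_r)\cdot E(g'f_2,P_r').
\]
On the other hand, \eqref{e:cov} for the matrix $\eta$ and the equivariance of $\Delta$ give
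\[
E([f_1^{[p]},f_2]_\xi)=\sum_{g,g',r}\xi(g,g')\sum_{i+j=n_0}(-1)^jw_j\,\theta^iE(gf_1^{[p]},P_r)\cdot\theta^jE(g'f_2,P_r').
\]
By the Leibniz rule, $(-1)^j\theta^i\phi\cdot\theta^j\phi'\equiv\theta^{i+j}\phi\cdot\phi'$ modulo $\theta\cB_\C$. Since $\sum w_j=1$, we obtain
\[
H(y^{\un})\equiv E([f_1^{[p]},f_2]_\xi)\pmod{\theta\cB_\C}.
\]

It remains to restrict the kernel to $\cO_S^\times$. By \eqref{e:measure}, $\mat{\varpi_\dP}y01\tilde\mu_i(W)=\alpha_{i,\dP}\,\tilde\mu_i(y+\varpi_\dP W)$ for compact open $W\subset\cO_S$. As $*$ is $\GL_2(F_S)$-equivariant, it follows that
\[
\Psi_\dP H(\varphi)=\alpha_{1,\dP}\alpha_{2,\dP}\,H\big(\mathbf 1_{\varpi_\dP\cO_S}(y)\,\varphi(y/\varpi_\dP)\big).
\]
Applying this at each $\dP\in S$ in turn gives
\[
H_\xi(x)=H\big(\mathbf 1_{\cO_S^\times}(y)\,y^{\un}\big)=\prod_{\dP\in S}\Big(1-\frac{\varpi_\dP^{\un}\,\Psi_\dP}{\alpha_{1,\dP}\alpha_{2,\dP}}\Big)H(y^{\un}).
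\]
This operator commutes with $\theta$. By Lemma \ref{l:U}(ii) it acts on expansions of weight $\kappa_3$ as the operator in \eqref{e:h}.
\end{proof}

\subsection{Construction}

\begin{prop}\label{p:constr}
There is $D\in\Lambda_3$, vanishing nowhere on $\cX$, with the following property. For every $\xi$ there is $N_\xi\in\mathcal R$ such that $N_\xi(x)=D(x_3)\,\lambda(h_\xi(x))$ for all $x\in\cX$.
\end{prop}

\begin{proof}
Let $\mathcal V\subset\cB$ be the space of $\phi$ for which $\Psi^{n!}\phi$ converges. It is closed, because $\|\Psi\|\leq1$. By Proposition \ref{p:spec} and Lemma \ref{l:U}(iii), $\Psi^{n!}H_\xi(x)$ converges to $E(eh_\xi(x))$ for each $x\in\cX$. Lemma \ref{l:affinoid}(i) then shows that $H_\xi\in\mathcal V\hot\mathcal R$. Hence
\[
H_\xi^{\rm ord}=\lim_n\Psi^{n!}H_\xi
\]
exists in $\cB\hot\mathcal R$ and specializes to $E(eh_\xi(x))$. The forms $h_\xi(x)$ have a common tame level, so $\Av$ acts on all of them through one element of $\Q[G(\A_f^p)]$.

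Let $\Lambda$ be the quotient of $\Lambda_3$ by the ideal of the points $x_3$ that occur in $\cX$, and take these as its classical points. Fix one of them. Choose $\mathbf t$ and $d$ for it by Lemma \ref{l:proj}. Since $E$ is injective, there is also a coefficient functional $\ell:\cB\to\LL$ such that $\ell(\mu_3)$ does not vanish there. Put
\[
N_\xi=\ell(\mathbf t\,\Av\,H_\xi^{\rm ord})\in\mathcal R,\qquad D=d\cdot\ell(\mu_3)\in\Lambda.
\]
By Lemma \ref{l:proj} and \eqref{e:transl}, the required identity holds on all of $\cX$. Moreover $D$ is independent of $\xi$ and non-zero at the chosen point.

The identity is linear in the pair $(N_\xi,D)$. By Lemma \ref{l:affinoid}(ii), a linear combination of such pairs has $D$ non-zero on all of $\cX$. Finally lift $D$ to $\Lambda_3$.
\end{proof}

\begin{defi}
Lift $N_\xi$ to $\Lambda_1\hot\Lambda_2\hot\Lambda_3$. The \emph{triple product $p$-adic $L$-function} attached to $\mu_1,\mu_2,\mu_3$ and $\xi$ is
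\[
\mathcal L_{p,\xi}=N_\xi/D\in\Lambda_1\hot\Lambda_2\hot\mathrm{Frac}(\Lambda_3).
\]
Its restriction to the Zariski closure of $\cX$ is determined by its values $\lambda(h_\xi(x))$.
\end{defi}

\subsection{Interpolation property}

\begin{thm}\label{t:interpolation}
For every $\xi$ and every $x\in\cX$,
\[
\mathcal L_{p,\xi}(x)=K_\xi(x)\cdot\Big(\prod_{\dP\mid p}\frac{\cE_\dP(x)}{\cE_{\dP,1}(x_3)}\Big)\cdot\frac{L(x)^{1/2}}{\langle f_3^\circ,f_3^\circ\rangle},\qquad K_\xi(x)^2=J(\phi_\xi,\phi_\xi^\dagger).
\]
If $L(x)\neq0$, then $K_\xi(x)\neq0$ exactly when $\phi_\xi$ is a test vector at $x$. There is a single $\LL$-valued $\xi$ such that $K_\xi(x)\neq0$ at every $x\in\cX$ which admits test vectors and satisfies $L(x)\prod_\dP\cE_\dP(x)\neq0$.
\end{thm}

\begin{proof}
The first two claims combine Propositions \ref{p:constr}, \ref{p:euler} and \ref{p:ichino}. Let $\mathcal Y$ be the set of points in the last claim. By Proposition \ref{p:ichino}, the elements $N_\xi\in\mathcal R$ with $\xi$ an $\LL$-valued function have no common zero in $\mathcal Y$. They depend linearly on $\xi$, because their values on $\cX$ do. By Lemma \ref{l:affinoid}(ii), one of them vanishes nowhere on $\mathcal Y$.
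\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $\mathcal L_p=\mathcal L_{p,\xi}$ for this $\xi$. If $L(x)\prod_\dP\cE_\dP(x)\neq0$, put $K=K_\xi(x)$. Otherwise both sides of \eqref{e:main} vanish for any value of $K$, and we put $K=1$.
\end{proof}

\part{Appendix}

\section{Comparison with geometric families}

We check that an ordinary eigenfamily in the sense of \cite[\S7.2]{BM} gives a family in the sense of Definition \ref{d:family}. Let $\Lambda$ be its coefficient ring, with $p$ inverted and scalars extended to a field $\LL\supset\mathfrak o$. We work on one irreducible component at a time. As classical points we take all those where the family specializes to an ordinary stabilization of a classical eigenform. They are countable, and (F2) is part of being an ordinary eigenfamily.

Let $\mathcal U=K_1(\dN)\cap K_0(p)$, and let $b_{\mathfrak c}\in G(\A_f^p)$ represent the finite set $B^+\backslash G(\A_f)/\mathcal U$. The family consists of one section for each $\mathfrak c$, defined near the ordinary locus of a unitary curve. We use only its restriction to the Igusa tower $\mathfrak X^{\mathfrak c}(\infty)$, which parametrizes trivializations of the connected and \'etale parts of $\cG$.

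By definition \cite[\S8.2]{BM}, this restriction is a distribution on homogeneous functions of $(X,Y)\in\cO_S^\times\times\cO_S$, with values in $\cO(\mathfrak X^{\mathfrak c}(\infty))\hot\Lambda$. Let $\Phi_{\mathfrak c}$ be its value on the function interpolating $X^{\uk}$. If the family specializes to $f$ at $x$, then $\Phi_{\mathfrak c}(x)$ is the value of $f(\cdot,b_{\mathfrak c})$ on $X^{\uk}$ in the $\dlog$ frame.

For each $g\in G^{(0)}$ choose a decomposition $\gamma g=b_{\mathfrak c}u$ with $\gamma\in B^+$ and $u\in\mathcal U$. Give $A_{\gamma z}$ the lattice and level structure defined by $b_{\mathfrak c}$. The matrix $\gamma_{\dP_0}=u_{\dP_0}$ lies in the Iwahori subgroup. So the quasi-isogeny $\gamma:A_z\to A_{\gamma z}$ is an isomorphism on $\cG_0$ and respects the level structure at $\dP_0$. It modifies only \'etale and multiplicative torsion, and therefore $A_{\gamma z}$ extends over $\mathfrak o[[t-1]]$, as $\mathbf A_t$ does.

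Transport by $\gamma$ the trivializations of the two parts of $\mathcal K_t$, and trivialize $\cG_S$ by the columns of $u_S=\gamma_Sg_S$. This gives a point $i_g$ of $\mathfrak X^{\mathfrak c}(\infty)$ over $\mathfrak o[[t-1]]$. By functoriality and Step 2 of Proposition \ref{p:ST}, its $\dlog$ frame consists of $\Omega_{\tau_0}^{-1}\gamma\eta\binom s1$ and of the columns of $\Omega_\tau(\gamma Cg_S)_\tau$. By \eqref{e:aut} we obtain
\[
\Omega^{\uk}E(f)(g)=\det(u_{\dP_0})^{(\nu+k_0)/2}\det(u_S)^{(\nu-\uk)/2}\cdot i_g^*\Phi_{\mathfrak c}(x).
\]
We therefore define
\[
\mu(g)=(\boldsymbol\nu\mathbf r^{-1})(\det u_{\dP_0})\cdot\mathbf r(\det u_S)\cdot i_g^*\Phi_{\mathfrak c}.
\]
The maps $i_g^*$ have norm at most $1$, and the scalar factor comes from an element of $C(\cO^\times,\LL)\hot\Lambda$. Hence $\mu\in\cB\hot\Lambda$, and $\mu(x)=E(\Omega^{\uk}f)$. This is (F1). The rescaling of the classical specializations by $\Omega^{\uk}$ only multiplies $K$ by a non-zero number.

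\begin{rmk}
The extension of scalars can be undone in Theorem \ref{t:main}. Suppose that the $\Lambda_i$ and their classical points are defined over a finite extension $\LL_0\subset\LL$ of $\Q_p$, as for the weight algebras used in \cite[\S10]{BM}. By Baire's theorem, some continuous $\LL_0$-linear form $\LL\to\LL_0$ kills none of the countably many non-zero values $N_\xi(x)$ and $D(x_3)$. Applying it to $N_\xi$ and $D$ gives a function over $\LL_0$ that satisfies \eqref{e:main}, with each $K$ multiplied by a non-zero number.
\end{rmk}

\begin{thebibliography}{GHH}

\bibitem[AI]{AI} F.~Andreatta and A.~Iovita, \emph{Triple product $p$-adic $L$-functions associated to finite slope $p$-adic families of modular forms}, Duke Math. J. 170 (2021), 1989--2083.

\bibitem[BM]{BM} D.~Barrera-Salazar and S.~Molina, \emph{Triple product $p$-adic $L$-functions for Shimura curves over totally real number fields}, arXiv:1908.00091.

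\bibitem[Bra]{Bra} M.~Brako\v cevi\'c, \emph{Anticyclotomic $p$-adic $L$-function of central critical Rankin--Selberg $L$-value}, Int. Math. Res. Not. (2011); arXiv:1007.5124.

\bibitem[Car]{Car} H.~Carayol, \emph{Sur la mauvaise r\'eduction des courbes de Shimura}, Compositio Math. 59 (1986), 151--230.

\bibitem[CH]{CH} F.~Castella and M.-L.~Hsieh, \emph{Heegner cycles and $p$-adic $L$-functions}, Math. Ann. 370 (2018), 567--628.

\bibitem[Coh]{Coh} H.~Cohen, \emph{Sums involving the values at negative integers of $L$-functions of quadratic characters}, Math. Ann. 217 (1975), 271--285.

\bibitem[DR]{DR} H.~Darmon and V.~Rotger, \emph{Diagonal cycles and Euler systems I: a $p$-adic Gross--Zagier formula}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 779--832.

\bibitem[GHH]{GHH} A.~Graham, P.~van Hoften and S.~Howe, \emph{$p$-adic Maass--Shimura operators on $\mu$-ordinary Igusa varieties}, arXiv:2607.07427.

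\bibitem[GPR]{GPR} A.~Graham, V.~Pilloni and J.~Rodrigues Jacinto, \emph{$p$-adic interpolation of Gauss--Manin connections on nearly overconvergent modular forms and $p$-adic $L$-functions}, arXiv:2311.14438.

\bibitem[GS]{GS} M.~Greenberg and M.~A.~Seveso, \emph{Triple product $p$-adic $L$-functions for balanced weights}, Math. Ann. 376 (2020), 103--176.

\bibitem[HT]{HT} M.~Harris and J.~Tilouine, \emph{$p$-adic measures and square roots of special values of triple product $L$-functions}, Math. Ann. 320 (2001), 127--147.

\bibitem[Hid]{Hid} H.~Hida, \emph{On nearly ordinary Hecke algebras for $GL(2)$ over totally real fields}, Adv. Stud. Pure Math. 17 (1989), 139--169.

\bibitem[How]{How} S.~Howe, \emph{A unipotent circle action on $p$-adic modular forms}, arXiv:2003.11129.

\bibitem[Hsi]{Hsi} M.-L.~Hsieh, \emph{Hida families and $p$-adic triple product $L$-functions}, Amer. J. Math. 143 (2021), 411--532.

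\bibitem[Ich]{Ich} A.~Ichino, \emph{Trilinear forms and the central values of triple product $L$-functions}, Duke Math. J. 145 (2008), 281--307.

\bibitem[Ka1]{Ka78} N.~Katz, \emph{$p$-adic $L$-functions for CM fields}, Invent. Math. 49 (1978), 199--297.

\bibitem[Ka2]{Ka81} N.~Katz, \emph{Serre--Tate local moduli}, in Surfaces alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981, 138--202.

\bibitem[Kot]{Kot} R.~Kottwitz, \emph{Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. 5 (1992), 373--444.

\bibitem[LZZ]{LZZ} Y.~Liu, S.~Zhang and W.~Zhang, \emph{A $p$-adic Waldspurger formula}, Duke Math. J. 167 (2018), 743--833.

\bibitem[Mar]{Mar} L.~Marannino, \emph{Generalized triple product $p$-adic $L$-functions and rational points on elliptic curves}, arXiv:2312.06565.

\bibitem[Mol]{Mol} S.~Molina, \emph{Finite slope triple product $p$-adic $L$-functions over totally real number fields}, arXiv:2003.08338.

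\bibitem[Mor]{Mor} A.~Mori, \emph{Power series expansions of modular forms and their interpolation properties}, arXiv:math/0406388.

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. IH\'ES 12 (1962), 69--85.

\bibitem[Shi]{Shi} G.~Shimura, \emph{On some arithmetic properties of modular forms of one and several variables}, Ann. of Math. 102 (1975), 491--515.

\bibitem[Wil]{Wil} A.~Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. 94 (1988), 529--573.

\bibitem[Zag]{Zag} D.~Zagier, \emph{Modular forms and differential operators}, Proc. Indian Acad. Sci. Math. Sci. 104 (1994), 57--75.

\end{thebibliography}

\end{document}
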